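\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\para}{\par\bigskip\refstepcounter{subsection}\noindent\textit{\thesubsection}\quad}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ev}{\mathtt{ev}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\Back}{\mathtt{Back}}
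\newcommand{\Cyc}{\mathtt{Cyc}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{The topology of flux quantization under $T$- and $S$-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\para
The fields of type II string theory include a closed three-form $H$ and the Ramond--Ramond forms $F_p$, with $p$ even in type IIA and odd in type IIB. They satisfy the Bianchi identities $dF_{p+2}=H\wedge F_p$. In the quantum theory these forms are refined by discrete invariants, and a rule that specifies these invariants is called a flux quantization law. Mathematically such a law is a space, and the allowed fluxes are homotopy classes of maps from spacetime to this space. The Bianchi identities see only its rational homotopy type, so they leave infinitely many choices \cite{SS}.

\para
The customary choice is twisted $K$-theory. It is a hypothesis, supported by physical arguments about $D$-branes and anomalies \cite{MM,Wi}. An important mathematical test is $T$-duality, which relates type IIA on a circle bundle to type IIB on a dual circle bundle. Twisted $K$-theory passes this test, since $T$-dual bundles have isomorphic twisted $K$-groups \cite{BEM,BS,BRS}. The first subject of this paper is the dotted arrow in
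$$\xymatrix{\mbox{fluxes lie in twisted $K$-theory}\ar@<1ex>[rr]&&\mbox{fluxes are $T$-duality invariant}\ar@<1ex>@{.>}[ll]}\ .$$

\para
We prove that this arrow exists. If a IIA law and a IIB law are exchanged by $T$-duality, then they are twisted $K^0$ and twisted $K^1$, with coefficients in some abelian group. Apart from a mild condition in degrees at most two, nothing is assumed about the laws. In particular we do not assume that fluxes can be added, that there is a zero flux, or that the duality is given by an integral transform. Additivity, Bott periodicity and the way in which $H$ twists the theory are all consequences of $T$-duality.

\para
Type IIB theory has a second duality, $S$-duality, under which $SL_2(\Z)$ acts on the pair $(H,F_3)$. Diaconescu, Moore and Witten observed that twisted $K$-theory does not respect it, and they left the reconciliation of the two as a puzzle \cite[Sec.~11]{DMW}. One might hope to solve the puzzle by a non-linear correction of $K$-theory, by a shift depending on $H$, or by additional torsion charges. We show that none of these works within the class of laws given by classifying spaces. Our first theorem excludes every correction that keeps $T$-duality intact. A second theorem uses just one $T$-dual background. It says that $S$-duality then forces the seven-form charges to be fractional, with denominator divisible by $6$. The number $6$ is optimal.

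\para
These are theorems of homotopy theory, and their scope is limited in two ways. First, they do not cover quantization conditions which are not given by a space, for example conditions defined only through Poincar\'e duality on spacetime. Second, the characterization of $K$-theory assumes $T$-duality over bases of all dimensions, which is the generality in which it is proved in \cite{BS,BRS}. The theorem on the denominator needs only a ten-dimensional background.

\section{Flux laws and their dualities}

\para
In this section we give the definitions, state the results and compare them with earlier work. Conventions and the standard facts that we use are collected in Appendix~\ref{app}. We write $\T:=U(1)$. We fix a topological abelian group $G$ of type $K(\Z,2)$ and set $K:=BG$, a space of type $K(\Z,3)$. A twist on a space $X$ is a map $\cH:X\to K$.

\begin{ddd}
A flux law is a fibration $\cA\to K$. A flux on $(X,\cH)$ is a vertical homotopy class of lifts of $\cH$ to $\cA$.
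\end{ddd}

Equivalently, a flux law is a space $A$ with an action of $G$, and $\cA=EG\times_GA$. We denote laws by script letters and their fibres by the corresponding roman letters.

\para
Let $\Lambda$ be an abelian group and let $K\Lambda$ be the smash product of $KU$ with the Moore spectrum of $\Lambda$. The group $G$ acts on $K\Lambda$ by tensor product with line bundles. Let $\cK^i_\Lambda$ be the law with fibre $\Omega^\infty\Sigma^iK\Lambda$. Its fluxes on $(X,\cH)$ form the twisted $K$-group $K^i(X,\cH;\Lambda)$.

\para
A pair over a space $W$ is a principal $\T$-bundle $F\to W$ together with a class in $H^3(F,\Z)$. Let $P(W)$ be the set of isomorphism classes of pairs. Topological $T$-duality is the natural involution $T:P\to P$ of \cite{BS}.

\begin{ddd}
An $\cA$-background over $W$ is a principal $\T$-bundle $F\to W$ together with a homotopy class of maps $F\to\cA$. We let $\Back_\cA(W)$ be the set of isomorphism classes of $\cA$-backgrounds over $W$.
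\end{ddd}

Composition with $\cA\to K$ assigns a pair to every background.

\begin{ddd}\label{tdef}
A $T$-duality between two flux laws $\cA$ and $\cB$ is a natural bijection $\Phi$ of set-valued functors on $CW$-complexes such that the following diagram commutes:
$$\xymatrix{\Back_\cA\ar[r]^\Phi\ar[d]&\Back_\cB\ar[d]\\P\ar[r]^T&P}\ .$$
\end{ddd}

\para
We think of $\cA$ as the law of type IIA and of $\cB$ as the law of type IIB. The group $\pi_p(B)$ is then the group of charges of $F_p$. Type IIB theory has neither an $F_0$ nor an $F_2$, so it is natural to expect that $B$ is connected and $\pi_2(B)=0$. We need less than this.

\begin{theorem}[proved in \ref{proofmain}]\label{main}
Let $\cA$ and $\cB$ be flux laws. Assume that $B$ is connected and that $\pi_1(B)$ acts trivially on $\pi_2(B)$. Then there is a $T$-duality between $\cA$ and $\cB$ if and only if there are an abelian group $\Lambda$ and equivalences
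$$\cA\simeq\cK^0_\Lambda\ ,\qquad\cB\simeq\cK^1_\Lambda$$
of fibrations over $K$. In this case $\Lambda\cong\pi_1(B)$.
\end{theorem}

Thus, if the one-form $F_1$ has charge group $\Z$, then $T$-duality leaves exactly one pair of laws, namely ordinary twisted $K$-theory.

\para
The theorem implies that every $H$-flux is compatible with vanishing Ramond--Ramond flux. Hence a $T$-duality invariant law cannot contain an $H$-dependent background charge. This concerns in particular the term $H^2$ which one would add, as in \cite[Sec.~11]{DMW}, to the $K$-theoretic condition $HF_3+F_3^2=0$ in order to make it invariant under $SL_2(\Z)$.

Let $\cK':=EG\times_GSU$ be the part of $\cK^1_\Z$ on which $F_1$ vanishes. The group $H^3(\cK',\Z)$ has a basis $H,F_3$. Here $H$ comes from $K$, and $F_3$ vanishes on the zero section and restricts to a generator of $H^3(SU,\Z)$. Call a pair of classes in $H^3(X,\Z)$ allowed if it is the pull-back of $(H,F_3)$ along a map $X\to\cK'$.

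\begin{kor}\label{rp}
Suppose that $\cB$ is as in Theorem~\ref{main}, has $\pi_1(B)\cong\Z$, and admits a $T$-dual. Then its set of allowed pairs on the parallelizable ten-manifold $\RP^7\times\RP^3$ is not invariant under $SL_2(\Z)$.
\end{kor}

\begin{proof}
By the theorem, $\cB\simeq\cK^1_\Z$. Let $a,b$ be the generators of $H^1(\RP^7\times\RP^3,\Z/2)$, and let $h$ be the integral Bockstein of $ab$. The zero section shows that $(h,0)$ is allowed. If $(0,h)$ were allowed, then $h$ would be pulled back from $SU$, and so $h^2=0$. But $h^2$ reduces modulo $2$ to $(a^2b+ab^2)^2=a^4b^2\neq0$.
\end{proof}

\para
An $S$-duality invariant theory should also contain the dual $H_7$ of the $H$-flux. One cannot ask such a theory to satisfy Definition~\ref{tdef}, and we therefore turn to a more flexible setting. For $F_1=0$ the Bianchi identities are
$$dF_5=H\wedge F_3\ ,\qquad dF_7=H\wedge F_5\ ,\qquad dH_7=-F_3\wedge F_5\ .$$
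The following definition expresses them in terms of Whitehead products.

\begin{ddd}
A IIB charge space is a simply connected space $\cX$ with $\pi_3(\cX)=\Z e_1\oplus\Z e_2$ such that $z:=[e_1,e_2]$ is a basis of $\pi_5(\cX)\otimes\Q$, and $[e_1,z],[e_2,z]$ is a basis of $\pi_7(\cX)\otimes\Q$.
\end{ddd}

The basis $e_1,e_2$ is dual to $H,F_3$. The torsion of $\pi_5$ and $\pi_7$, and the remaining homotopy groups, are arbitrary. We consider two conditions.
\begin{itemize}
\item[(S)] Every element of $SL_2(\Z)$ is induced on $\pi_3(\cX)$ by a self-map of $\cX$.
\item[(T)] The map $e_1:S^3=\Sigma\CP^1\to\cX$ extends to $\Sigma\CP^3$.
\end{itemize}
Condition (S) is a weak form of $S$-duality, without any coherence. Condition (T) is a single instance of $T$-duality. The Hopf bundle $S^7\to\CP^3$ without flux is $T$-dual to $S^1\times\CP^3$ with $H$ the product of the generators of $H^1(S^1)$ and $H^2(\CP^3)$. Condition (T) says that this background is allowed, with all fluxes trivial on $S^1\vee\CP^3$.

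\para
The products $[e_i,z]$ are the charges of the strings which are created when a three-brane crosses a five-brane \cite{HW}. In twisted $K$-theory the string created in this way has the minimal charge. Our second theorem says that this cannot persist in an $S$-duality invariant theory.

\begin{theorem}[Propositions \ref{six} and \ref{sharp}]\label{sdual}
\mbox{}
\begin{enumerate}
\item If a IIB charge space satisfies {\rm(S)} and {\rm(T)}, then $[e_1,z]$ and $[e_2,z]$ are divisible by $6$ in $\pi_7(\cX)/\mathrm{torsion}$.
\item There is a IIB charge space satisfying {\rm(S)} and {\rm(T)} in which $z$ generates $\pi_5\cong\Z$, and $\frac16[e_1,z],\frac16[e_2,z]$ is a basis of $\pi_7\cong\Z^2$.
\end{enumerate}
\end{theorem}

\begin{kor}[proved in \ref{proofkor}]\label{norefine}
A IIB charge space which satisfies {\rm(S)} and {\rm(T)} admits no map to $\cK'$ that induces an isomorphism on $\pi_3$.
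\end{kor}

So one cannot restore $S$-duality by keeping twisted $K$-theory and adding to it the field $H_7$, torsion charges or further constraints. Condition (T) is essential in these statements. The space $S^3\vee S^3$ satisfies (S), and the two triple products form a basis of its $\pi_7$ modulo torsion.

\para
A law may also depend on the tangent bundle of spacetime, in which case it is a family of spaces over $BSpin$. Its fibre is the law for framed spacetimes, and our results apply to this fibre. The manifold in Corollary~\ref{rp} is framed. The background in (T) also has a framed ten-dimensional model. Indeed, $\CP^3$ is an adjoint orbit of $Sp(2)$ in $S^9$, so it has a tubular neighbourhood $N$ in $\R^9$, and we can take $S^1\times N$. Thus gravitational corrections do not remove either obstruction.

\para
The ``if'' part of Theorem~\ref{main} is the $T$-duality isomorphism of \cite{BEM,BS}. The papers \cite{BS,BRS} prove that isomorphism for the class of $T$-admissible twisted cohomology theories, with twisted $K$-theory and periodic real cohomology as examples.

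The closest earlier result in the converse direction is due to Lind, Sati and Westerland \cite{LSW}. They consider theories represented by ring spectra, with the duality given by a Fourier--Mukai transform. They relate the invertibility of this transform to that of the Bott element, which by Snaith's theorem makes $K$-theory the universal example. The last step of our proof is the same use of Snaith's theorem. The new part is everything before it: we obtain a zero flux, a spectrum and a Bott isomorphism from a bare bijection between unstable theories.

\para
Fiorenza, Sati and Schreiber \cite{FSS} formulated $T$-duality in rational homotopy theory as an equivalence of cyclic loop spaces. Definition~\ref{tdef} is an integral version of their formulation. The view of flux quantization as the choice of a classifying space is developed in \cite{SS}.

The failure of $S$-duality for twisted $K$-theory at the prime $2$, which we use in Corollary~\ref{rp}, is the observation of \cite{DMW}. Kriz and Sati \cite{KS} argued that certain variants of twisted $K$-theory do not repair it. See \cite{Ev} for a survey of the problem. To our knowledge, the exclusion of all $T$-duality invariant laws and the denominator in Theorem~\ref{sdual} are new.

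\section{$T$-duality on free loop spaces}

\para
For a space $Y$ let $LY$ be the space of maps $\T\to Y$. Let $\ev:LY\to Y$ be the evaluation at $1$, with fibres $\Omega_yY$, and let $c:Y\to LY$ be the inclusion of the constant loops. The circle acts by rotation,
$$\rho:\T\times LY\to LY\ ,\qquad\rho(t,\ell)(s):=\ell(ts)\ .$$
Fix a generator $\gamma:S^2=\T\wedge\T\to G$ of $\pi_2(G)$. For $t\in\T$ define $\gamma_t\in\Omega G$ by $\gamma_t(s):=\gamma(t\wedge s)$. If $Y$ is a $G$-space, then we have a second map
$$\nu:\T\times LY\to LY\ ,\qquad\nu(t,\ell)(s):=\gamma_t(s)\cdot\ell(s)\ .$$
It preserves the fibres of $\ev$. We also let $G$ act on $LY$ through the values of loops. Then $\ev$ and $c$ are $G$-equivariant.

\para
Put $\Cyc(Y):=E\T\times_\T LY$, formed with the rotation action. A map $W\to\Cyc(Y)$ amounts to a principal $\T$-bundle $F\to W$ and an equivariant map $F\to LY$, that is, a map $F\to Y$. Hence $\Cyc(\cA)$ classifies $\Back_\cA$, and $\bR:=\Cyc(K)$ classifies $P$. The projection $\Cyc(\cA)\to\bR$ is a fibration with fibre $LA$.

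We use the following facts from \cite{BS}. The space $\bR$ is simply connected, and $T$ is represented by a self-equivalence of $\bR$. A trivial bundle whose class is pulled back from the base is its own $T$-dual. The pairs $(S^3\to S^2,0)$ and $(S^2\times\T\to S^2,\mbox{generator})$ are $T$-dual, for suitable orientations.

\begin{prop}\label{phi}
A $T$-duality between $\cA$ and $\cB$ gives an equivalence of $G$-spaces $\phi:LA\to LB$ such that
\begin{equation}\label{swap}
\phi\circ\rho\simeq\nu\circ(\epsilon\times\phi)\ ,\qquad\phi\circ\nu\simeq\rho\circ(\epsilon'\times\phi)\ ,
\end{equation}
where each of $\epsilon,\epsilon'$ is the identity or the inversion of $\T$.
\end{prop}

\begin{proof}
By the Yoneda lemma, $\Phi$ is represented by an equivalence $\Cyc(\cA)\to\Cyc(\cB)$ which covers $T$ up to homotopy. We deform it so that it covers $T$ strictly.

Let $i:K\to\bR$ classify the trivial bundle with the tautological class pulled back from $K$. The fibration $i^*\Cyc(\cA)$ is the fibrewise free loop space of $\cA$, which corresponds to the $G$-space $LA$. Since $T\circ i\simeq i$, we obtain an equivalence of $G$-spaces $\phi:LA\to LB$. As $\bR$ is simply connected, the underlying homotopy class of $\phi$ is that of the map induced by $\Phi$ on the fibres, with no ambiguity from base points.

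Each element of $\pi_2(\bR)$ determines a clutching map $\T\times LA\to LA$ up to homotopy, and similarly for $LB$. For the element given by the Hopf bundle without flux the clutching map is $\rho$, up to inversion of $\T$. The element given by $S^2\times\T$ with unit flux comes from a generator of $\pi_2(\Omega K)$ via $\Omega K\to LK\to\bR$. Its clutching map is therefore $\nu$, up to inversion. Since $T$ exchanges these two elements up to sign, we obtain (\ref{swap}).
\end{proof}

The homotopies in (\ref{swap}) need not be $G$-equivariant. The proposition is all that we shall use about $\Phi$.

\para\label{psi}
Let $\phi'$ be a homotopy inverse of $\phi$ as a map of $G$-spaces. We define equivariant maps
$$q:=\ev\circ\phi:LA\to B\ ,\qquad q':=\ev\circ\phi':LB\to A\ .$$
Furthermore we define
\begin{equation}\label{psidef}
\psi:LA\to LB\ ,\qquad\psi(\ell)(t):=q(\nu(t,\ell))\ ,
\end{equation}
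and likewise $\psi':LB\to LA$ using $q'$. By (\ref{swap}), the map $\psi$ is homotopic to $\phi$, possibly followed by the reversal of loops. The same holds for $\psi'$ and $\phi'$. In particular $\psi$ and $\psi'$ are equivalences. Note that $\ev\circ\psi=q$ holds strictly.

\section{The splitting of the free loop space}

\para\label{eh}
For a point $a$ of a $G$-space $A$ let $o(a)\in\pi_2(A,a)$ be the class of $\gamma\cdot a$. Its vanishing depends only on the component of $a$.

We can reparametrize so that $\gamma_t$ is stationary on the second half of the circle and $\ell\in\Omega_aA$ is stationary on the first half. This shows that the restriction
$$\nu:\T\times\Omega_aA\to\Omega_aA$$
is homotopic to the concatenation $(t,\ell)\mapsto(\gamma_t\cdot a)*\ell$. There are two consequences. The loop $t\mapsto\nu(t,\ell)$ corresponds to $o(a)$ under the isomorphism $\pi_1(\Omega_aA,\ell)\cong\pi_2(A,a)$. And if $o(a)=0$, then the restriction of $\nu$ is homotopic to the projection onto $\Omega_aA$.

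\para
The next lemma holds also with the roles of $A$ and $B$ exchanged.

\begin{lem}\label{key}
Let $a\in A$ satisfy $o(a)=0$. Let $\mu:\Omega_aA\to B$ be the restriction of $q$.
\begin{enumerate}
\item The restriction of $\phi$ to $\Omega_aA$ is homotopic to $c\circ\mu$.
\item The map $\mu$ is surjective on $\pi_j$ for all $j\ge2$ and all base points.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{eh} and (\ref{psidef}), the restriction of $\psi$ is homotopic to $c\circ\mu$. Reversal of loops fixes the constant loops, so (1) follows.

For (2) let $V$ be the space of maps $w:\T\to LA$ for which $\ev\circ w$ is constant. Evaluation at $1$ is a fibration $p:V\to LA$. Its fibre over $\ell\in\Omega_aA$ is $\Omega_\ell(\Omega_aA)$. It has two sections, the constant section $s_0$ and the section $s_1(\ell):=\nu(-,\ell)$. Composition with $q$ gives a map $\Theta:V\to LB$, and
$$\Theta\circ s_0=c\circ q\ ,\qquad\Theta\circ s_1=\psi\ .$$
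On the fibre over $\ell$ the map $\Theta$ is $\Omega\mu$.

Fix $\ell\in\Omega_aA$ and $j\ge1$. Since $o(a)=0$, we can choose a path from $s_0(\ell)$ to $s_1(\ell)$ inside $p^{-1}(\ell)$. In particular $\psi(\ell)$ is a contractible loop in $B$. Therefore the inclusion $\iota:\Omega_{q(\ell)}B\to LB$ is injective on $\pi_j$ at the base point $\psi(\ell)$, see \ref{loops}.

Let $y\in\pi_j(\Omega_{q(\ell)}B,\psi(\ell))$. As $\psi$ is an equivalence, we can write $\iota_*y=\psi_*w$ with $w\in\pi_j(LA,\ell)$. Then $q_*w=\ev_*\iota_*y$ is trivial. Let $w'\in\pi_j(V,s_1(\ell))$ be the transport of $s_{0*}w$ along the chosen path. We have $p_*w'=w$, and $\Theta_*w'$ is trivial, since it is a transport of $c_*q_*w$. The element $(s_{1*}w)\cdot w'^{-1}$ is killed by $p_*$, so it comes from an element $d$ in $\pi_j$ of the fibre. Applying $\Theta$ gives
$$\iota_*(\Omega\mu)_*d=\psi_*w=\iota_*y\ .$$
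Hence $(\Omega\mu)_*d=y$. Thus $\Omega\mu$ is surjective on $\pi_j$ at a point of the identity component. This means that $\mu$ is surjective on $\pi_{j+1}$ at $\ell$.
\end{proof}

\para
From now on we assume that $B$ satisfies the hypotheses of Theorem~\ref{main}.

\begin{prop}\label{split}
For all $a\in A$ and $b\in B$ the restrictions
$$q:\Omega_aA\to B\ ,\qquad q':\Omega_bB\to A$$
are equivalences. The maps $e:=q\circ c:A\to B$ and $e':=q'\circ c:B\to A$ are null-homotopic.
\end{prop}

\begin{proof}
\emph{Step 1: $o(b)=0$ for all $b\in B$.} The space $A$ is not empty, since $LA\simeq LB$. Let $m\in\Omega_bB$ be the image under $\phi$ of a constant loop. Constant loops are fixed by $\rho$. By (\ref{swap}), the loop $t\mapsto\nu(t,m)$ is therefore null-homotopic in $LB$. Since $\pi_1(B)$ acts trivially on $\pi_2(B)$, the map $\pi_1(\Omega_bB,m)\to\pi_1(LB,m)$ is injective by \ref{loops}. So $o(b)=0$ by \ref{eh}. As $B$ is connected, this holds for every $b$.

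\emph{Step 2: the components of $A$ are simply connected, and $\pi_2(B)=0$.} Fix $b\in B$, and let $\lambda:\Omega_bB\to A$ be the restriction of $q'$. Lemma~\ref{key} gives
\begin{equation}\label{lam}
\phi'|_{\Omega_bB}\simeq c\circ\lambda\ .
\end{equation}
The subspace $\Omega_bB$ meets every component of $LB$. Hence every component of $LA$ contains a constant loop, which is the first claim. The group $\pi_2(B)=\pi_1(\Omega_bB,c(b))$ injects into $\pi_1(LB,c(b))$. By (\ref{lam}) this injection factors through a fundamental group of $A$, so $\pi_2(B)=0$.

\emph{Step 3: $B$ is a loop space.} Let $\ell:=\phi'(c(b))$ and $a_0:=\ev(\ell)$. Since $c(b)$ is fixed by $\rho$, the loop $t\mapsto\nu(t,\ell)$ is null-homotopic in $LA$. By Step~2 the space $\Omega_{a_0}A$ is connected. Its inclusion into $LA$ is injective on all homotopy groups and bijective on $\pi_1$. Thus $o(a_0)=0$, and Lemma~\ref{key} applies to $\mu:=q|_{\Omega_{a_0}A}$. It gives
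\begin{equation}\label{mu}
\phi|_{\Omega_{a_0}A}\simeq c\circ\mu\ .
\end{equation}
It follows that $\mu$ is injective on all homotopy groups. By the lemma it is surjective on $\pi_j$ for $j\ge2$. On $\pi_1$ it is the composition of the isomorphisms
$$\pi_1(\Omega_{a_0}A,\ell)\to\pi_1(LA,\ell)\xrightarrow{\phi_*}\pi_1(LB,\phi(\ell))\xrightarrow{\ev_*}\pi_1(B)\ .$$
The last one is an isomorphism because $\phi(\ell)$ is a contractible loop and $\pi_2(B)=0$. Both $\Omega_{a_0}A$ and $B$ are connected, so $\mu$ is an equivalence.

\emph{Step 4: $\lambda$ is an equivalence.} By Step~3 we have $LB\simeq B\times\Omega_bB$ over $B$. So the inclusion $\Omega_bB\to LB$ is bijective on $\pi_0$ and injective on all homotopy groups at all base points. By Step~2 the map $c:A\to LA$ is bijective on $\pi_0$. Now (\ref{lam}) shows that $\lambda$ is bijective on $\pi_0$ and injective on all homotopy groups. It is surjective on $\pi_j$ for $j\ge2$ by Lemma~\ref{key}, and for $j=1$ by Step~2.

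\emph{Step 5: conclusion.} The map $(q',\ev):LB\to A\times B$ is a map of fibrations over $B$. By Step~4 it is an equivalence on the fibres, and hence an equivalence. Its composition with $\phi$ is homotopic to $(\ev,q):LA\to A\times B$. This is a map of fibrations over $A$, so it too is an equivalence on every fibre. This proves the first assertion.

Finally, (\ref{mu}) gives $e'\circ\mu\simeq q'\circ\phi|_{\Omega_{a_0}A}\simeq\ev|_{\Omega_{a_0}A}$, which is constant. Since $\mu$ is an equivalence, $e'$ is null-homotopic. The same argument with (\ref{lam}) and $\lambda$ applies to $e$.
\end{proof}

\section{The spectrum and its Bott map}

\para
Proposition~\ref{split} identifies each of $A$ and $B$ with a loop space of the other. To make these identifications $G$-equivariant we need base points fixed by $G$, that is, a zero flux for every twist. We have not assumed that such points exist. They are supplied by the null-homotopic maps $e$ and $e'$.

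Put $Y_n:=A$ for even $n\ge0$ and $Y_n:=B$ for odd $n$. Let $q_n:LY_{n+1}\to Y_n$ be $q'$ or $q$, according to the parity, and put $e_n:=q_n\circ c$.

\begin{prop}\label{spec}
There is an $\Omega$-spectrum $E$ with a $G$-action whose $n$-th space is equivalent to $Y_n$ as a $G$-space. Its structure maps $\Omega Y_{n+1}\to Y_n$ are the restrictions of the $q_n$.
\end{prop}

\begin{proof}
Consider the tower of $G$-spaces
$$Y_0\xleftarrow{e_0}Y_1\xleftarrow{e_1}Y_2\xleftarrow{e_2}\cdots$$
and its homotopy limit $Y_\infty$. The underlying homotopy type of $Y_\infty$ depends only on the non-equivariant homotopy classes of the $e_n$. These are trivial. For a tower of constant maps the homotopy limit is a product of path spaces. Hence $Y_\infty$ is contractible.

A contractible $G$-space has a homotopy fixed point. Its images are homotopy fixed points $y_n$ of the $Y_n$, together with equivariant homotopies $e_n(y_{n+1})\simeq y_n$. We use the $y_n$ as base points. Since $q_n(c(y_{n+1}))=e_n(y_{n+1})$, the map $q_n$ restricts to a map of pointed $G$-spaces $\Omega Y_{n+1}\to Y_n$. It is an equivalence by Proposition~\ref{split}.
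\end{proof}

After replacing the $Y_n$ by equivalent $G$-spaces, we may assume that the base points are strictly fixed and that the $q_n$ preserve them.

\para
A spectrum with a $G$-action is a module over the commutative ring spectrum $\bS[G]:=\Sigma^\infty_+G$. Let $\beta\in\pi_2(\bS[G])$ be the class of $\gamma$ in the reduced summand $\Sigma^\infty G$.

For a pointed space $Y$ and $j\ge1$, the splitting $\T_+\wedge S^j\simeq S^j\vee S^{j+1}$ gives
\begin{equation}\label{sum}
\pi_j(LY)\cong\pi_j(Y)\oplus\pi_{j+1}(Y)\ .
\end{equation}
The first summand comes from the constant loops and the second from the based loops.

\begin{prop}\label{bott}
Multiplication by $\beta$ is an isomorphism on $\pi_*(E)$.
\end{prop}

\begin{proof}
Fix $n\ge0$ and $j\ge1$, and write $Y:=Y_{n+1}$. Let $\psi_n:LY\to LY_n$ be defined from $q_n$ as in (\ref{psidef}). It is a pointed map, and it is an equivalence by \ref{psi}.

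By Proposition~\ref{split}, the map $q_{n*}:\pi_j(LY)\to\pi_j(Y_n)$ vanishes on the first summand of (\ref{sum}) and is bijective on the second. Since $\ev\circ\psi_n=q_n$, the isomorphism $\psi_{n*}$ maps the kernel of $q_{n*}$ onto the kernel of $\ev_*$. It therefore restricts to an isomorphism
\begin{equation}\label{iso}
\pi_j(Y)\to\pi_{j+1}(Y_n)\ .
\end{equation}

We compute this map on a class $x:S^j\to Y$. The map $\nu\circ(\id\times cx)$ factors through $\T_+\wedge S^j$, because the base point of $Y$ is fixed by $G$. Let $\Delta x\in\pi_{j+1}(LY)$ be its restriction to the summand $S^{j+1}$. By (\ref{psidef}), the image of $x$ under (\ref{iso}) is $q_{n*}(\Delta x)$. The adjoint of $\nu\circ(\id\times cx)$ is
$$\T\times\T\times S^j\to Y\ ,\qquad(t,s,u)\mapsto\gamma(t\wedge s)\cdot x(u)\ .$$
Hence $\Delta x=(0,\pm\beta x)$ in $\pi_{j+1}(Y)\oplus\pi_{j+2}(Y)$. So (\ref{iso}) is, up to sign, the composition
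$$\pi_j(Y)\xrightarrow{\ \beta\ }\pi_{j+2}(Y)\xrightarrow{\ q_{n*}\ }\pi_{j+1}(Y_n)\ ,$$
in which the second arrow is bijective. Thus $\beta$ is bijective on $\pi_j(Y_{n+1})=\pi_{j-n-1}(E)$. Every integer has the form $j-n-1$.
\end{proof}

\para\label{proofmain}
\emph{Proof of Theorem~\ref{main}.} Assume that there is a $T$-duality. By Proposition~\ref{bott} and Snaith's theorem (see \ref{snaith}), the map
$$E\to E[\beta^{-1}]\simeq KU\wedge_{\bS[G]}E$$
is an equivalence of $\bS[G]$-modules. So $E$ is a $KU$-module, and $G$ acts on it by tensor product with line bundles.

We have $\pi_{-1}(E)=\pi_0(B)=0$ and $\pi_0(E)=\pi_1(B)=:\Lambda$. Choose a free resolution $0\to\Lambda_1\to\Lambda_0\to\Lambda\to0$. It gives a map of $KU$-modules $K\Lambda_0\to E$ whose composition with $K\Lambda_1\to K\Lambda_0$ is null. The resulting map $K\Lambda\to E$ is an isomorphism on $\pi_0$ and $\pi_{-1}$, and hence an equivalence. By Proposition~\ref{spec} we get equivalences of $G$-spaces
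$$A\simeq\Omega^\infty K\Lambda\ ,\qquad B\simeq\Omega^\infty\Sigma K\Lambda\ ,$$
as required.

For the converse, apply the $T$-duality transformation of \cite{BS,BRS} to the universal triple over $\bR$. It is a composition of a pull-back, an isomorphism of twists and an integration over the fibre, so it is a map of spectra parametrized by $\bR$. On the fibres it is an equivalence, by the $T$-admissibility of twisted $K$-theory \cite{BS}. It remains one after smashing with the Moore spectrum of $\Lambda$. Passing to infinite loop spaces and using Bott periodicity, we obtain an equivalence $\Cyc(\cK^0_\Lambda)\simeq\Cyc(\cK^1_\Lambda)$ covering $T$. \qed

\section{$S$-duality and the Campbell--Hausdorff formula}

\para
Let $\cX$ be a IIB charge space. We identify $L:=\pi_*(\Omega\cX)\otimes\Q$ with the Lie algebra of primitive elements of the Pontrjagin algebra $H_*(\Omega\cX,\Q)$, see \ref{mm}. Let $x,y\in L_2$ correspond to $e_1,e_2$. Then $L_4$ is spanned by $[x,y]$, which we again call $z$, and the map
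$$L_2\to L_6\ ,\qquad w\mapsto[w,z]$$
is bijective. Let $M\subseteq L_6$ be the image of $\pi_6(\Omega\cX)$. It is isomorphic to $\pi_7(\cX)/\mathrm{torsion}$.

\para
Let $\Gamma$ be the group of based homotopy classes of maps $f:\CP^3\to\Omega\cX$. Let $b_k\in H_{2k}(\CP^3,\Z)$ be dual to the $k$-th power of the generator of $H^2(\CP^3,\Z)$. We put
$$u(f):=\sum_{k=0}^3f_*(b_k)\,t^k\in H_*(\Omega\cX,\Q)[t]/(t^4)\ .$$
The coproduct of $b_k$ is $\sum_{i+j=k}b_i\otimes b_j$. Hence $u(f)$ is group-like, and $u(ff')=u(f)u(f')$. Its logarithm is primitive, so that
$$\log u(f)=f_1t+f_2t^2+f_3t^3\ ,\qquad f_k\in L_{2k}\ .$$
The Campbell--Hausdorff formula gives
\begin{align}
(ff')_1&=f_1+f'_1\ ,\notag\\
(ff')_2&=f_2+f'_2+\tfrac12[f_1,f'_1]\ ,\label{bch}\\
(ff')_3&=f_3+f'_3+\tfrac12\bigl([f_1,f'_2]+[f_2,f'_1]\bigr)+\tfrac1{12}\bigl([f_1,[f_1,f'_1]]+[f'_1,[f'_1,f_1]]\bigr)\ .\notag
\end{align}
Moreover $(f^{-1})_k=-f_k$.

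\begin{lem}\label{integral}
If $f_1=0$, then $f_3\in M$.
\end{lem}

\begin{proof}
The element $f_1$ is the class of $f|_{\CP^1}$ in the torsion-free group $\pi_2(\Omega\cX)$. So $f$ factors through $\CP^3/\CP^1$. This space is equivalent to $S^4\vee S^6$, because the attaching map of its top cell is detected by $\Sq^2:H^4\to H^6$, which vanishes on $\CP^3$. Thus $u(f)=1+pt^2+rt^3$, where $p$ and $r$ come from $\pi_4(\Omega\cX)$ and $\pi_6(\Omega\cX)$. It follows that $f_3=r\in M$.
\end{proof}

\begin{prop}\label{six}
If $\cX$ satisfies {\rm(S)} and {\rm(T)}, then $\frac16[x,z]$ and $\frac16[y,z]$ belong to $M$.
\end{prop}

\begin{proof}
By (T) there is an $f\in\Gamma$ with $f_1=x$. We write
$$(f_1,f_2,f_3)=(x,\ \alpha z,\ [w,z])\ ,\qquad\alpha\in\Q\ ,\quad w=w_1x+w_2y\in L_2\ .$$
For each $g\in SL_2(\Z)$ choose a based self-map of $\cX$ as in (S). It acts on $L$ by a homomorphism of Lie algebras, so it fixes $z$ and sends $[w,z]$ to $[gw,z]$. It also maps $M$ to itself. Composing $f$ with its loop map gives an element $gf\in\Gamma$ with components $(gx,\alpha z,[gw,z])$.

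We use the two elements
$$g_1:\ x\mapsto y,\ y\mapsto-x\ ,\qquad\qquad g_2:\ x\mapsto x+y,\ y\mapsto y\ .$$
By (\ref{bch}), the product $f\cdot g_1f$ has the components
$$\Bigl(x+y,\quad(2\alpha+\tfrac12)z,\quad\bigl[w+g_1w+(\tfrac\alpha2+\tfrac1{12})(x-y),\,z\bigr]\Bigr)\ .$$
We multiply on the right by $(g_2f)^{-1}$, whose components are $(-x-y,-\alpha z,-[g_2w,z])$. The first component of the result is zero. By (\ref{bch}), its third component is
$$\bigl[w+g_1w-g_2w+(\tfrac\alpha2+\tfrac1{12})(x-y)+(\tfrac\alpha2+\tfrac14)(x+y),\,z\bigr]\ .$$
Since $w+g_1w-g_2w=-w_2x$, Lemma~\ref{integral} gives
$$\bigl[(\alpha+\tfrac13-w_2)\,x+\tfrac16\,y,\ z\bigr]\in M\ .$$
The coefficient of $y$ does not depend on $\alpha$ or $w$. Apply the element $x\mapsto x$, $y\mapsto x+y$ of $SL_2(\Z)$ and subtract. This shows that $\frac16[x,z]\in M$. Applying $g_1$ we get $\frac16[y,z]\in M$.
\end{proof}

\para\label{proofkor}
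\emph{Proof of Corollary~\ref{norefine}.} The group $\pi_3(\cK')$ has a basis $\sigma,\tau$, where $\sigma$ comes from the zero section and $\tau$ from the fibre $SU$. The Whitehead product with $\sigma$ acts on $\pi_*(SU)$ by the clutching map of $\cK'$ over $S^3\subset K$, that is, by $\pm\beta$. Hence $[\sigma,[\sigma,\tau]]$ generates $\pi_7(\cK')\cong\Z$.

Suppose that $\cX\to\cK'$ induces an isomorphism on $\pi_3$, and let $v$ be the preimage of $\sigma$. The group $\pi_5(\cK')$ is torsion-free, so Whitehead squares vanish in it, and $z$ maps to $\pm[\sigma,\tau]$. Thus $[v,z]$ maps to a generator of $\pi_7(\cK')$. But $[v,z]$ is divisible by $6$ modulo torsion, by Proposition~\ref{six}. This is a contradiction. \qed

\section{An invariant law with denominator six}

\para
Let $Q:=K(\Z^2,3)$, with canonical classes $H$ and $F$. The classes $H^2$ and $F^2$ have order two, and $FH=-HF$. Following the idea of \cite[Sec.~11]{DMW} we consider
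$$k:=H^2+HF+F^2\in H^6(Q,\Z)\ .$$
This class is fixed by the substitutions $(H,F)\mapsto(H,F+H)$ and $(H,F)\mapsto(F,-H)$, and hence by $SL_2(\Z)$. Let $D$ be the homotopy fibre of $k:Q\to K(\Z,6)$. Every element of $SL_2(\Z)$ lifts to a self-equivalence of $D$.

\para
We use the Leray--Serre spectral sequence of $K(\Z,5)\to D\to Q$. Let $\iota$ be the fundamental class of the fibre. We identify $E_2^{3,5}$ with $H^3(Q,\Z)$ by $w\mapsto w\otimes\iota$.

\begin{lem}\label{h8}
There is an exact sequence
$$0\to(\Z/3)^2\to H^8(D,\Z)\to2H^3(Q,\Z)\to0\ ,$$
in which the surjection takes the leading part in $E_\infty^{3,5}$.
\end{lem}

\begin{proof}
By \ref{em} and the K\"unneth formula, the non-zero terms of total degree $8$ are
$$E_2^{8,0}\cong(\Z/3)^2\ ,\qquad E_2^{3,5}\cong\Z^2\ ,\qquad E_2^{0,8}\cong\Z/2\ .$$
There are no non-zero terms of total degree $7$, so none of them is hit by a differential.

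The only differential on $E^{3,5}$ is $d_6(w\otimes\iota)=\pm wk$. The classes
$$Hk=H^3+H^2F+HF^2\ ,\qquad Fk=H^2F+HF^2+F^3$$
are killed by $2$, and their reductions modulo $2$ are linearly independent. So $E_\infty^{3,5}=2H^3(Q,\Z)$.

The generator of $E_2^{0,8}$ is the integral Bockstein of $\Sq^2\iota$. It transgresses to an integral class which reduces modulo $2$ to $\Sq^3k$. The Cartan formula gives $\Sq^3k=H^2F+HF^2$. This is not in the span of $Hk$ and $Fk$ modulo $2$. Hence $E_\infty^{0,8}=0$.
\end{proof}

\para
Put $N:=3H^8(D,\Z)$. By Lemma~\ref{h8} this is a free abelian group, and the leading part identifies it with $6H^3(Q,\Z)$. Let $N^*$ be its dual. We define $\cX_6$ as the homotopy fibre of the tautological class $D\to K(N^*,8)$.

\begin{prop}\label{sharp}
The space $\cX_6$ has the properties stated in Theorem~\ref{sdual}\,(2).
\end{prop}

\begin{proof}
The non-zero homotopy groups of $\cX_6$ are $\pi_3=\Z^2$, $\pi_5=\Z$ and $\pi_7=N^*$. Every self-equivalence of $D$ preserves $N$, and therefore lifts to $\cX_6$. This proves (S).

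Consider the map $\Sigma\CP^3\to Q$ for which $H$ is a generator and $F=0$. It lifts to $\cX_6$, because $\Sigma\CP^3$ has no cohomology in degrees $6$ and $8$. This proves (T).

The product $z=[e_1,e_2]$ is the obstruction to extending $S^3\vee S^3\to D$ over $S^3\times S^3$. Up to sign it is the value of $k$ on $S^3\times S^3$, which is $\pm1$. So $z$ generates $\pi_5$.

Let $v\in\pi_3(\cX_6)$. Since $\pi_7(D)=0$, the map $(v,z):S^3\vee S^5\to D$ extends over $S^3\times S^5$. Up to sign, $[v,z]\in N^*$ is the functional which evaluates the classes in $N$ on this extension. The extension is homotopic to a map of fibrations from $S^3\times S^5\to S^3$ to $D\to Q$. By naturality of the spectral sequence, a class with leading part $w\otimes\iota$ takes the value $\pm\langle w,v\rangle$. As $w$ runs through $6H^3(Q,\Z)$, we conclude that $[e_1,z],[e_2,z]$ is six times a basis of $N^*$.
\end{proof}

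\appendix
\section{Conventions and standard facts}\label{app}

\para
All spaces are replaced by $CW$-models when necessary, and equivalence means weak homotopy equivalence. A map of $G$-spaces is an equivalence if its underlying map is one. The Borel construction identifies this homotopy theory of $G$-spaces with that of spaces over $K=BG$, and homotopy fixed points correspond to sections. Inverses of equivalences of $G$-spaces are taken in this homotopy theory.

\para\label{loops}
The fibration $\Omega_yY\to LY\to Y$ has the section $c$. Therefore $\pi_j(\Omega_yY,\ell)\to\pi_j(LY,\ell)$ is injective for all $j\ge1$ if the loop $\ell$ is contractible. For an arbitrary loop $\ell$ the boundary map
$$\pi_2(Y,y)\to\pi_1(\Omega_yY,\ell)\cong\pi_2(Y,y)$$
is, up to sign, $x\mapsto x-[\ell]\cdot x$. If $Y$ is a connected loop space, then the fibration is fibre homotopy trivial. See \cite{Wh}.

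\para\label{snaith}
Snaith's theorem \cite{Sn} states that the map $\bS[G]\to KU$ given by the tautological line bundle induces an equivalence $\bS[G][\beta^{-1}]\simeq KU$. It is an equivalence of $E_\infty$-ring spectra \cite[Sec.~6.5]{Lu}. The resulting action of $G$ on $KU$ is the one that defines twisted $K$-theory \cite{ABG}.

\para\label{mm}
Let $Y$ be simply connected. The Hurewicz map identifies $\pi_*(\Omega Y)\otimes\Q$ with the primitive elements of $H_*(\Omega Y,\Q)$, and it takes Samelson products to graded commutators \cite{MiMo}. Samelson products correspond to Whitehead products in $Y$ up to sign \cite{Wh}.

\para\label{em}
In degrees at most $8$, the non-zero reduced integral cohomology groups of $K(\Z,3)$ are $H^3\cong\Z$, $H^6\cong\Z/2$ and $H^8\cong\Z/3$. Those of $K(\Z,5)$ are $H^5\cong\Z$ and $H^8\cong\Z/2$, the latter generated by the integral Bockstein of $\Sq^2\iota$. The ring $H^*(K(\Z^2,3),\Z/2)$ is polynomial, and the two fundamental classes are among its generators. These are classical computations of Cartan and Serre.

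\begin{thebibliography}{MiMo}

\bibitem[ABG]{ABG} M.~Ando, A.~Blumberg, D.~Gepner, \emph{Twists of $K$-theory and TMF}, Proc. Sympos. Pure Math. 81 (2010), 27--63.

\bibitem[BEM]{BEM} P.~Bouwknegt, J.~Evslin, V.~Mathai, \emph{$T$-duality: topology change from $H$-flux}, Comm. Math. Phys. 249 (2004), 383--415.

\bibitem[BRS]{BRS} U.~Bunke, P.~Rumpf, T.~Schick, \emph{The topology of $T$-duality for $T^n$-bundles}, Rev. Math. Phys. 18 (2006); arXiv:math/0501487.

\bibitem[BS]{BS} U.~Bunke, T.~Schick, \emph{On the topology of $T$-duality}, Rev. Math. Phys. 17 (2005), 77--112.

\bibitem[DMW]{DMW} D.-E.~Diaconescu, G.~Moore, E.~Witten, \emph{$E_8$ gauge theory, and a derivation of $K$-theory from $M$-theory}, Adv. Theor. Math. Phys. 6 (2002), 1031--1134.

\bibitem[Ev]{Ev} J.~Evslin, \emph{What does(n't) $K$-theory classify?}, arXiv:hep-th/0610328.

\bibitem[FSS]{FSS} D.~Fiorenza, H.~Sati, U.~Schreiber, \emph{$T$-duality from super Lie $n$-algebra cocycles for super $p$-branes}, Adv. Theor. Math. Phys. 22 (2018).

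\bibitem[HW]{HW} A.~Hanany, E.~Witten, \emph{Type IIB superstrings, BPS monopoles, and three-dimensional gauge dynamics}, Nucl. Phys. B 492 (1997), 152--190.

\bibitem[KS]{KS} I.~Kriz, H.~Sati, \emph{Type IIB string theory, $S$-duality, and generalized cohomology}, Nucl. Phys. B 715 (2005), 639--664.

\bibitem[LSW]{LSW} J.~Lind, H.~Sati, C.~Westerland, \emph{Twisted iterated algebraic $K$-theory and topological $T$-duality for sphere bundles}, Ann. K-Theory 5 (2020), 1--42.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Elliptic cohomology II: Orientations}, preprint, 2018.

\bibitem[MiMo]{MiMo} J.~Milnor, J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[MM]{MM} R.~Minasian, G.~Moore, \emph{$K$-theory and Ramond--Ramond charge}, J. High Energy Phys. 11 (1997), 002.

\bibitem[Sn]{Sn} V.~Snaith, \emph{Localized stable homotopy of some classifying spaces}, Math. Proc. Cambridge Philos. Soc. 89 (1981), 325--330.

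\bibitem[SS]{SS} H.~Sati, U.~Schreiber, \emph{Flux quantization}, arXiv:2402.18473.

\bibitem[Wh]{Wh} G.~W.~Whitehead, \emph{Elements of homotopy theory}, Graduate Texts in Mathematics 61, Springer, 1978.

\bibitem[Wi]{Wi} E.~Witten, \emph{$D$-branes and $K$-theory}, J. High Energy Phys. 12 (1998), 019.

\end{thebibliography}

\end{document}
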